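\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb}

\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ul}{\underline\lambda}
\newcommand{\hl}{\widehat{\underline\lambda}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Products of multi-cones and saturation for odd spin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a tensor product of three irreducible modules of $\Spin(2n+1)$ has an invariant vector, except when the three highest weights have last coordinate $0$ and odd total size.
Outside this case, an invariant for some odd multiple of the weights yields an invariant for the weights themselves.
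If two of the weights have a nonzero last coordinate, any multiple will do; in particular, saturation holds with factor one for all triples involving spinorial modules.
Examples show that neither restriction can be removed.
The proof is a reduction to the recent saturation theorem for $\Spin(2n+2)$.
\end{abstract}

\maketitle

\section{Introduction}

The invariant Hilbert schemes of Alexeev and Brion~\cite{AB} are studied in~\cite{CF} at a multi-cone over a flag variety, under the assumption that its weight monoid is saturated.
Deforming such a multi-cone amounts to adding lower components of tensor products to its multiplication.
The components available for this are recorded by another monoid, the \textsl{tensor semigroup}, which is the weight monoid of a product of two multi-cones.
We ask how far this second monoid is from being saturated.

Knutson and Tao~\cite{KT} proved that it is saturated in type $\mathsf A$.
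Kapovich and Millson~\cite{KM} conjectured that it is saturated for all simply laced groups, and at regular weights for the other groups.
In type $\mathsf D$, this was established in rank $4$ in~\cite{KKM}, in ranks $5$ and $6$ in~\cite{Ki}, and in every rank in the preprint~\cite{Op}.

In type $\mathsf B$, saturation fails. The semigroup was computed in rank $2$ in~\cite{KM}.
In arbitrary rank, it is known that doubling the weights restores saturation. This is due to Belkale and Kumar~\cite{BK} for $\SO(2n+1)$ (\textsl{see} also~\cite{Sa}) and to Hong and Shen~\cite{HS} for $\Spin(2n+1)$.
Min~\cite{Mi} obtained the factor one for Newell--Littlewood numbers, which govern the non-spinorial triples of even size when the rank is large compared with the weights.

We remove the factor two in every rank, outside one parity class on one face of the dominant chamber (Theorem~\ref{main}).
The idea is to lift the weights to $\Spin(2n+2)$ by appending very small coordinates.
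We first deform a solution of the eigenvalue problem slightly in the direction of the lift.
Since the eigenvalue inequalities take integer values, this is enough to show that the lift satisfies all of them.

This falls short of a complete description of the semigroup. The excluded triples are not determined here, and nothing is claimed about the exceptional groups.
For $n\geq 6$, the theorem depends on~\cite{Op}; for $n\leq5$, the results of \cite{KT,KKM,Ki} suffice.

\bigbreak
\noindent\textbf{Main notation.}
Algebraic groups and their modules are defined over $\mathbb C$.
We fix $n\geq 2$ and put
$$
G=\Spin(2n+1)\subset\widehat G=\Spin(2n+2).
$$
The dominant weights of $G$ are the sequences $\lambda=(\lambda^1\geq\ldots\geq\lambda^n\geq0)$ whose terms lie all in $\mathbb Z$ or all in $\frac12+\mathbb Z$. In the latter case $\lambda$ is called \textsl{spinorial}.
We write $|\lambda|=\sum_j\lambda^j$, and $V(\lambda)$ for the irreducible module of highest weight $\lambda$.
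The dominant weights of $\widehat G$ are the pairs $(\lambda,\delta)$ with $|\delta|\leq\lambda^n$ and $\delta-\lambda^n\in\mathbb Z$.
The root lattice of $G$ is $\mathbb Z^n$. That of $\widehat G$, denoted by $\widehat Q$, consists of the vectors of $\mathbb Z^{n+1}$ with even sum.

\section{Tensor semigroups}

\subsection{Definitions and setting}

For a connected semisimple group $H$, let $\Gamma(H)$ be the set of triples $\ul=(\lambda_1,\lambda_2,\lambda_3)$ of dominant weights such that
$$
\bigl(V(\lambda_1)\otimes V(\lambda_2)\otimes V(\lambda_3)\bigr)^H\neq0 .
$$
Let $X_0$ be the multi-cone over the full flag variety of $H$. Its coordinate ring contains each irreducible module once.
The elements of $\Gamma(H)$ are thus the degrees occurring in the multigraded domain $\mathcal O(X_0\times X_0\times X_0)^H$, so that $\Gamma(H)$ is a monoid.

\subsection{The eigenvalue problem}

Let $H=\Spin(m)$, of rank $r$. For $a\in\mathbb R^r$, let $J(a)$ be the real skew-symmetric $m\times m$ matrix with diagonal blocks
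$$
\begin{pmatrix}0&-a^j\\ a^j&0\end{pmatrix}\qquad(j=1,\ldots,r),
$$
completed by a zero row and column if $m$ is odd.

\begin{definition}
Let $\ul$ be a triple of points of the real dominant chamber of $H$.
A \textsl{solution} for $\ul$ is a triple $A=(A_1,A_2,A_3)$ of real matrices such that $A_i$ is conjugate to $J(\lambda_i)$ under $\SO(m,\mathbb R)$ and $A_1+A_2+A_3=0$.
It is \textsl{non-degenerate} if $\ker A_1\cap\ker A_2\cap\ker A_3=0$.
The set of triples having a solution is denoted by $\mathcal C(H)$.
\end{definition}

We shall use the two following results.

\begin{theorem}(\cite{BS}; \textsl{see} also the survey~\cite{Ku})\label{cone}
A triple $\ul$ of dominant weights lies in $\mathcal C(H)$ if and only if $N\ul\in\Gamma(H)$ for some $N\geq1$.
Within the triples of real dominant points, $\mathcal C(H)$ is defined by finitely many inequalities of the form
\begin{equation}\label{inequality}
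\langle w_1\lambda_1+w_2\lambda_2+w_3\lambda_3,\,x\rangle\leq0,
\end{equation}
where $x$ is a fundamental coweight and the $w_i$ belong to the Weyl group.
\end{theorem}

\begin{theorem}(\cite{Op}; \cite{KT,KKM,Ki} for $n\leq 5$)\label{typeD}
A triple of dominant weights of $\widehat G$ which lies in $\mathcal C(\widehat G)$ and whose sum lies in $\widehat Q$ belongs to $\Gamma(\widehat G)$.
\end{theorem}

\section{Odd spin groups}

\subsection{Lifts}

A triple $\ul$ of dominant weights of $G$ is called \textsl{admissible} if its sum lies in $\mathbb Z^n$.
The action of the center shows that every element of $\Gamma(G)$ is admissible.
For an admissible triple, the size $|\ul|=|\lambda_1|+|\lambda_2|+|\lambda_3|$ is an integer, and either none or two of the weights are spinorial.
In the first case, the triple is called \textsl{even} or \textsl{odd} according to the parity of its size. In the second case, it is called \textsl{spinorial}.

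\begin{definition}\label{lift}
An admissible triple $\ul$ is \textsl{liftable} unless it is odd and $\lambda_1^n=\lambda_2^n=\lambda_3^n=0$.
The \textsl{lift} of a liftable triple is
$$
\hl=(\ul,\underline\delta)=\bigl((\lambda_1,\delta_1),(\lambda_2,\delta_2),(\lambda_3,\delta_3)\bigr),
$$
where $\underline\delta$ is defined as follows, after renumbering the weights if necessary.
\smallbreak\noindent
{\rm(a)}\enspace If $\ul$ is even, then $\underline\delta=(0,0,0)$.
\smallbreak\noindent
{\rm(b)}\enspace If $\ul$ is odd and $\lambda_1^n>0$, then $\underline\delta=(1,0,0)$.
\smallbreak\noindent
{\rm(c)}\enspace If $\lambda_1$ and $\lambda_2$ are spinorial, then $\underline\delta=(\frac12,\frac12,0)$ when $|\ul|$ is odd, and $\underline\delta=(\frac12,-\frac12,0)$ when $|\ul|$ is even.
\end{definition}

In each case, $\hl$ is a triple of dominant weights of $\widehat G$ with sum in $\widehat Q$, and
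\begin{equation}\label{small}
|\delta_1|+|\delta_2|+|\delta_3|\leq1 .
\end{equation}

\subsection{Saturation}

\begin{theorem}\label{main}
For a liftable triple $\ul$, the following conditions are equivalent.
\smallbreak\noindent
{\rm(i)}\enspace $\ul\in\Gamma(G)$.
\smallbreak\noindent
{\rm(ii)}\enspace $N\ul\in\Gamma(G)$ for some odd $N\geq1$.
\smallbreak\noindent
{\rm(iii)}\enspace $\ul$ has a solution, which can be chosen non-degenerate if $\ul$ is odd.
\smallbreak\noindent
{\rm(iv)}\enspace $\hl\in\mathcal C(\widehat G)$.
\smallbreak
If $\ul$ is even, or if two of its weights have a nonzero last coordinate, these conditions are also equivalent to
\smallbreak\noindent
{\rm(v)}\enspace $N\ul\in\Gamma(G)$ for some $N\geq1$.
\end{theorem}

The last assertion applies to all spinorial triples and to all admissible triples with two regular weights.
Condition (iv) describes the liftable part of $\Gamma(G)$ by linear inequalities.

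The theorem follows from four propositions, which are proved in Section~\ref{Proofs}.

\begin{proposition}\label{necessity}
Every odd triple in $\Gamma(G)$ has a non-degenerate solution.
\end{proposition}

\begin{proposition}\label{rounding}
If a liftable triple $\ul$ has a non-degenerate solution, then $\hl\in\mathcal C(\widehat G)$.
\end{proposition}

\begin{proposition}\label{degenerate}
Let $\ul\in\mathcal C(G)$ be admissible, with $\lambda_1^n>0$ and $\lambda_2^n>0$.
If $\ul$ has no non-degenerate solution, then $\ul$ is not odd and $\hl\in\mathcal C(\widehat G)$.
\end{proposition}

\begin{proposition}\label{transfer}
If $\bigl((\lambda_1,\delta_1),(\lambda_2,\delta_2),(\lambda_3,\delta_3)\bigr)$ is any element of $\Gamma(\widehat G)$, then $\ul\in\Gamma(G)$.
\end{proposition}

Belkale and Kumar~\cite{BK} proved the analogue of Proposition~\ref{transfer} for the symplectic and odd orthogonal subgroups of special linear groups, and conjectured it for all diagram automorphisms.
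We make no claim of novelty for this proposition, but include a short proof based on Lusztig's positivity theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (i) implies (ii), which implies (v).
Solutions can be rescaled, and an odd multiple of an odd triple is odd. Hence (ii) implies (iii) by Theorem~\ref{cone} and Proposition~\ref{necessity}.

Assume (iii).
If $\ul$ is even, then (iv) follows by adding a zero row and column to a solution.
If $\ul$ is odd, it follows from Proposition~\ref{rounding}.
If $\ul$ is spinorial, two of its weights have a nonzero last coordinate, and it follows from Proposition~\ref{rounding} or Proposition~\ref{degenerate}.

Condition (iv) gives $\hl\in\Gamma(\widehat G)$ by Theorem~\ref{typeD}, whence (i) by Proposition~\ref{transfer}.

Finally, (v) provides a solution for $\ul$ by Theorem~\ref{cone}. This gives (iii) unless $\ul$ is odd.
If $\ul$ is odd and two of its weights have a nonzero last coordinate, then a non-degenerate solution exists by Proposition~\ref{degenerate}.
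\end{proof}

Neither restriction in the theorem can be removed.

\begin{proposition}\label{sharp}
{\rm(i)}\enspace For $n=2$, the liftable triple $\ul=\bigl((2,1),(2,0),(2,0)\bigr)$ is not in $\Gamma(G)$, although $2\ul$ is.
\smallbreak\noindent
{\rm(ii)}\enspace For $n=4$, the admissible triple
$$
\ul=\bigl((4,4,3,0),(3,2,1,0),(3,2,1,0)\bigr)
$$
is not in $\Gamma(G)$, although $3\ul$ is.
\end{proposition}

The proof is given in Section~\ref{examples}.

\section{Tensor semigroups and spherical varieties}

\subsection{The group as a spherical variety}

Consider the spherical $G\times G$-variety $G$. Let $E(\lambda)\subset\mathcal O(G)$ be the span of the matrix coefficients of $V(\lambda)$.
The products of these subspaces determine the products of irreducible submodules in the Cox ring of the wonderful compactification of $\SO(2n+1)$.

\begin{corollary}
If $\lambda^n>0$ and $\mu^n>0$, then $E(\lambda)E(\mu)$ is the sum of the $E(\nu)$ over all dominant $\nu\in\lambda+\mu+\mathbb Z^n$ such that $(\lambda,\mu,\nu)\in\mathcal C(G)$.
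\end{corollary}

\begin{proof}
The product is the span of the matrix coefficients of $V(\lambda)\otimes V(\mu)$.
Since all $G$-modules are self-dual, Theorem~\ref{main} applies.
\end{proof}

\subsection{Homogeneous vector bundles}

Let $L$ be a standard Levi subgroup of $G$ all of whose roots are long, and let $V_L(\eta)$ be its irreducible module of highest weight $\eta$.
The largest such $L$ gives the spherical homogeneous space $G/L=\SO(2n+1)/\mathrm{GL}(n)$.
By Frobenius reciprocity, the next corollary is a saturation theorem for the sections of homogeneous vector bundles on $G/L$. No condition on last coordinates is needed.

\begin{corollary}
Let $\lambda$ and $\eta$ be dominant weights of $G$ and $L$ respectively, with $\lambda-\eta\in\mathbb Z^n$.
If $V_L(N\eta)$ occurs in $V(N\lambda)$ for some $N\geq1$, then $V_L(\eta)$ occurs in $V(\lambda)$.
\end{corollary}

\begin{proof}
Let $\mu$ be a dominant weight which vanishes on the simple coroots of $L$ and is large on the other simple coroots.
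By~\cite{PRV}, the multiplicity of $V(\mu+\eta)$ in $V(\lambda)\otimes V(\mu)$ is the dimension of
$$
\bigl\{v\in V(\lambda)\text{ of weight }\eta \ :\ e_\alpha^{\langle\mu,\alpha^\vee\rangle+1}v=0\text{ for all simple roots }\alpha\bigr\}.
$$
This is the multiplicity of $V_L(\eta)$ in $V(\lambda)$. The same holds for $N\lambda$, $N\mu$ and $N\eta$.
The short simple root is not a root of $L$, so both $\mu$ and $\mu+\eta$ have a nonzero last coordinate.
It remains to apply Theorem~\ref{main} to $(\lambda,\mu,\mu+\eta)$.
\end{proof}

\section{Proofs}\label{Proofs}

\subsection{Auxiliary lemmas}

Let $A=(A_1,A_2,A_3)$ be skew-symmetric operators with sum zero on a Euclidean space $W$. Here $\SO(W)$ and $\so(W)$ denote the compact group and its Lie algebra.
The orthogonal complement of an $A$-stable subspace is $A$-stable. Hence $W$ is an orthogonal sum of irreducible $A$-stable subspaces.

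\begin{lemma}\label{complexstructure}
If $W$ is irreducible and a nonzero element of $\so(W)$ commutes with the $A_i$, then so does some orthogonal complex structure on $W$.
\end{lemma}

\begin{proof}
Let $B$ be such an element. The eigenspaces of the symmetric operator $B^2$ are $A$-stable. So $B^2$ is a scalar, which is negative, and a multiple of $B$ is a complex structure.
\end{proof}

We say that $W$ is of \textsl{real type} if it is irreducible, of dimension at least $2$, and no nonzero element of $\so(W)$ commutes with the $A_i$.

\begin{lemma}\label{submersion}
Let $W$ be of real type. Extend the $A_i$ by zero to an orthogonal sum $W'=W\oplus\mathbb Ru$. Then the map
$$
\SO(W')^3\longrightarrow\so(W'),\qquad(k_1,k_2,k_3)\longmapsto\sum_ik_iA_ik_i^{-1}
$$
is a submersion at the identity.
\end{lemma}

\begin{proof}
The image of the differential is $\sum_i[\so(W'),A_i]$. Its orthogonal complement consists of the $B\in\so(W')$ commuting with the $A_i$.
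Such a $B$ preserves the common kernel of the $A_i$, which is $\mathbb Ru$.
It therefore kills $u$ and preserves $W$. Since $W$ is of real type, $B=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{necessity}}

We use the method of Kempf and Ness~\cite{KN}.
The weights are not spinorial, so $K=\SO(2n+1,\mathbb R)$ acts on each $V(\lambda_i)$.
Fix $K$-invariant Hermitian norms, unit highest weight vectors $v_i\in V(\lambda_i)$, and a nonzero invariant trilinear form $f$.
Choose $(k_1,k_2,k_3)\in K^3$ maximizing $|f(k_1v_1,k_2v_2,k_3v_3)|$.
The maximum is nonzero because $Kv_i$ spans $V(\lambda_i)$.

For $g\in G$, the vector $gk_iv_i$ is a scalar multiple of an element of $Kv_i$.
Invariance of $f$ and maximality thus give $\prod_i\|gk_iv_i\|\geq1$, with equality at $g=1$.
Differentiating at $g=1$, we find that the moments of the three vectors $k_iv_i$ add up to zero.
In other words, the matrices $A_i=k_iJ(\lambda_i)k_i^{-1}$ form a solution.

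Suppose that they kill a common vector $e\neq0$.
Let $s\in K$ act by $1$ on $e$ and by $-1$ on $e^\perp$; it commutes with every $A_i$.
The centralizer of $A_i$ in $K$ is
$$
\SO(\ker A_i)\times\prod_{a>0}\mathrm U(m_a),
$$
where $m_a$ is the number of coordinates of $\lambda_i$ equal to $a$. It acts on $k_iv_i$ through the character $\prod_a\det^{a}$.
The component of $s$ in each unitary factor is $-1$, so $s$ multiplies $k_iv_i$ by $(-1)^{|\lambda_i|}$.
As $|\ul|$ is odd and $f$ is invariant, we get $f(k_1v_1,k_2v_2,k_3v_3)=0$, a contradiction.
\qed

\subsection{Proof of Proposition~\ref{rounding}}

Let $A$ be a non-degenerate solution. We first show that
\begin{equation}\label{epsilon}
(\ul,\varepsilon\underline\delta)\in\mathcal C(\widehat G)\quad\text{for all small }\varepsilon>0.
\end{equation}

Some irreducible summand $W$ of $\mathbb R^{2n+1}$ has odd dimension. This dimension is not $1$, since $A$ is non-degenerate.
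By Lemma~\ref{complexstructure}, $W$ is of real type.
Write $\mathbb R^{2n+2}=\mathbb R^{2n+1}\oplus\mathbb Ru$, extend the $A_i$ by zero, and put $W'=W\oplus\mathbb Ru$.

As $\dim W$ is odd, each $A_i$ kills a unit vector $e_i\in W$.
Let $R_i$ act as a quarter turn on the plane spanned by $e_i$ and $u$, and by zero on its orthogonal complement.
For a suitable direction of the turn, $A_i+tR_i$ is conjugate to $J(\lambda_i,t)$ under $\SO(2n+2,\mathbb R)$ for all real $t$.
By Lemma~\ref{submersion} and the implicit function theorem, for small $\varepsilon$ there are $k_i\in\SO(W')$ such that
$$
\sum_ik_i(A_i+\varepsilon\delta_iR_i)k_i^{-1}
$$
vanishes on $W'$. Extending the $k_i$ by the identity, this sum equals $\sum_iA_i=0$ on the orthogonal complement of $W'$. This proves~(\ref{epsilon}).

Now let $\ell\leq0$ be one of the inequalities~(\ref{inequality}) for $\widehat G$, attached to a fundamental coweight $x$.
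The coordinates of $x$ and of its Weyl conjugates belong to $\{0,\pm\frac12,\pm1\}$.
By~(\ref{small}), we get $\ell(0,\underline\delta)\leq1$.
Taking $\varepsilon<1$ as in~(\ref{epsilon}), we obtain
$$
\ell(\hl)=\ell(\ul,\varepsilon\underline\delta)+(1-\varepsilon)\,\ell(0,\underline\delta)\leq1-\varepsilon<1.
$$
On the other hand, a weight is congruent to its Weyl conjugates modulo $\widehat Q$, and the sum of $\hl$ lies in $\widehat Q$.
Thus $\ell(\hl)$ is the pairing of $x$ with an element of $\widehat Q$, and is an integer.
It follows that $\ell(\hl)\leq0$. By Theorem~\ref{cone}, $\hl\in\mathcal C(\widehat G)$.
\qed

\subsection{Proof of Proposition~\ref{degenerate}}

Let $A$ be a solution. By assumption, the $A_i$ kill a common unit vector $e$, and $A_1$ and $A_2$ are invertible on $e^\perp$.

\begin{lemma}
No irreducible $A$-stable subspace of $e^\perp$ is of real type.
\end{lemma}

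\begin{proof}
Suppose that $W\subset e^\perp$ is of real type.
Then $A_3$ is nonzero on $W$; otherwise the restriction of $A_1=-A_2$ to $W$ would commute with the $A_i$.
Choose $y_3\in W$ with $A_3y_3\neq0$, and put
$$
y_1=0,\qquad y_2=-(A_2|_W)^{-1}A_3y_3\neq0 .
$$
Then $\sum_iA_iy_i=0$.

Let $W'=W\oplus\mathbb Re$. For $y\in W$, define $\xi(y)\in\so(W')$ by $\xi(y)e=y$ and $\xi(y)w=-(w,y)e$ for $w\in W$.
We have $[\xi(y),A_i]=-\xi(A_iy)$.
Therefore $(\xi(y_1),\xi(y_2),\xi(y_3))$ lies in the kernel of the differential of the submersion of Lemma~\ref{submersion}.
It is thus the velocity at $t=0$ of a smooth curve $(k_1(t),k_2(t),k_3(t))$ through the identity in the zero fibre.

Extend the $k_i(t)$ by the identity to $\mathbb R^{2n+1}$. The matrices $k_i(t)A_ik_i(t)^{-1}$ form a solution for $\ul$.
The kernels of the first two are the lines spanned by
$$
k_1(t)e=e+O(t^2)\quad\text{and}\quad k_2(t)e=e+ty_2+O(t^2).
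$$
These lines are distinct for small $t\neq0$. The solution is then non-degenerate, contrary to the assumption.
\end{proof}

Since $A_1$ is invertible on $e^\perp$, no irreducible summand of $e^\perp$ is a line.
By Lemma~\ref{complexstructure}, each of them carries an orthogonal complex structure commuting with the $A_i$.
We may thus regard the $A_i$ as skew-Hermitian operators on $e^\perp\simeq\mathbb C^n$.
Let $\sqrt{-1}\,a_i^1,\ldots,\sqrt{-1}\,a_i^n$ be the eigenvalues of $A_i$.
The vector $a_i\in\mathbb R^n$ is obtained from $\lambda_i$ by a permutation and sign changes. Taking traces gives
\begin{equation}\label{trace}
\sum_{i,j}a_i^j=0 .
\end{equation}

If no weight is spinorial, then $|\ul|$ is even by~(\ref{trace}). Adding a zero row and column to $A$ gives a solution for $\hl$.

Otherwise, we may assume that the spinorial weights are $\lambda_1$ and $\lambda_2$.
Extend $A_i$ to $\mathbb C^{n+1}$ with the additional eigenvalue $\sqrt{-1}\,b_i$, where $(b_1,b_2,b_3)=(\frac12,-\frac12,0)$.
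This is a solution in $\mathbb R^{2n+2}$ for the triple of dominant Weyl conjugates of the weights $(a_i,b_i)$.
That triple has the form $(\ul,\underline\delta')$, with $|\delta_1'|=|\delta_2'|=\frac12$ and $\delta_3'=0$.

The vector $\sum_i(a_i,b_i)$ has integer coordinates, whose sum is zero by~(\ref{trace}).
It lies in $\widehat Q$, hence so does the sum of $(\ul,\underline\delta')$. This means that $|\ul|+\delta_1'+\delta_2'$ is even.
Comparing with Definition~\ref{lift}, we get $\underline\delta'=\pm\underline\delta$.
Conjugation of the solution by a reflection of $\mathbb R^{2n+2}$ replaces $\underline\delta'$ with $-\underline\delta'$.
So $\hl\in\mathcal C(\widehat G)$ in either case.
\qed

\subsection{Proof of Proposition~\ref{transfer}}

Let $e_1,\ldots,e_{n+1}$ be the positive Chevalley generators of $\widehat G$, the last two being attached to the roots $\epsilon_n-\epsilon_{n+1}$ and $\epsilon_n+\epsilon_{n+1}$.
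Those of $G$ are
$$
E_j=e_j\quad(j<n),\qquad E_n=e_n+e_{n+1}.
$$
Let $\mathcal U\subset\widehat{\mathcal U}$ be the subalgebras of the enveloping algebra generated by the $E_j$ and by the $e_j$ respectively.
Write $\widehat\lambda_i=(\lambda_i,\delta_i)$, and put
$$
\widehat I=\sum_j\widehat{\mathcal U}\,e_j^{\langle\widehat\lambda_1,\alpha_j^\vee\rangle+1}
+\sum_je_j^{\langle\widehat\lambda_2,\alpha_j^\vee\rangle+1}\,\widehat{\mathcal U},
\qquad
\widehat\gamma=\widehat\lambda_1+\widehat\lambda_2-\widehat\lambda_3^{\,*},
$$
where the star denotes the highest weight of the dual module.
Define $I\subset\mathcal U$ likewise from $\lambda_1$ and $\lambda_2$. The restriction of $\widehat\gamma$ to the maximal torus of $G$ is $\gamma=\lambda_1+\lambda_2-\lambda_3$.

By the multiplicity formula of~\cite{PRV}, the spaces of invariants for $\widehat G$ and for $G$ have the same dimensions as the weight spaces $(\widehat{\mathcal U}/\widehat I)_{\widehat\gamma}$ and $(\mathcal U/I)_\gamma$ respectively.
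The first of these is nonzero by assumption.

We have $I\subset\widehat I$. Indeed, the exponents agree for $j<n$.
For $j=n$, the generators $e_n$ and $e_{n+1}$ commute, so each term of $E_n^{2\lambda_i^n+1}$ is divisible by $e_n^{\lambda_i^n-\delta_i+1}$ or by $e_{n+1}^{\lambda_i^n+\delta_i+1}$.

We use two properties of the canonical basis of $\widehat{\mathcal U}$; \textsl{see} \cite[Chapter~14]{Lu}.
First, each of the subspaces $\widehat{\mathcal U}e_j^m$ and $e_j^m\widehat{\mathcal U}$ is spanned by a subset of this basis, hence so is $\widehat I$.
Second, since $\widehat G$ is simply laced, every word in the $e_j$ is a nonnegative combination of basis elements.

For a weight $\beta$, let $z_\beta$ be the sum of all words of weight $\beta$ in the $e_j$.
These words span $\widehat{\mathcal U}_\beta$, so every basis element of weight $\beta$ occurs in $z_\beta$ with a positive coefficient.
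Consequently $z_{\widehat\gamma}\notin\widehat I$.

Let $Z\in\mathcal U_\gamma$ be the sum of all words of weight $\gamma$ in the $E_j$.
It is the sum of the $z_\beta$ over the weights $\beta$ restricting to $\gamma$.
As $\widehat I$ is graded by weights, $Z\notin\widehat I$.
Hence $Z\notin I$, and $\ul\in\Gamma(G)$.
\qed

\subsection{Proof of Proposition~\ref{sharp}}\label{examples}

Let the $\lambda_i$ be partitions, with $r_i$ nonzero parts.
A list of $r_i$ vectors spanning an isotropic subspace of $\mathbb C^{2n+1}$ defines a point of the cone of highest weight vectors of $V(\lambda_i)$, polynomially and with degree $|\lambda_i|$.
A nonzero invariant trilinear form thus gives a nonzero invariant function of three such lists, of degrees $|\lambda_1|$, $|\lambda_2|$, $|\lambda_3|$.

By reductivity and the first fundamental theorem for $\SO(2n+1)$, this function is a polynomial in scalar products and in determinants of $2n+1$ vectors.
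A product of two determinants is a polynomial in scalar products. So if $|\ul|$ is odd, we may assume that each term contains exactly one determinant.
Moreover, the scalar products within one list vanish.

In case (i) there are only four vectors in $\mathbb C^5$, hence no determinant.
In case (ii) there are nine vectors in $\mathbb C^9$. Removing their determinant leaves the degrees $8$, $3$, $3$.
As $8>3+3$, no product of scalar products between distinct lists has these degrees.
Therefore $\ul\notin\Gamma(G)$ in both cases.

For the multiples, we use the classical fact that $(\nu,\lambda,\mu)\in\Gamma(G)$ whenever the Littlewood--Richardson coefficient $c_{\lambda\mu}^{\nu}$ is nonzero and the partitions have at most $n$ parts.
It follows from the multiplicity formula recalled above, since $\lambda+\mu-\nu$ involves only the long simple roots.
In case (i),
$$
2\ul=\bigl((4,2),(3,0),(3,0)\bigr)+\bigl((0,0),(1,0),(1,0)\bigr),
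$$
and both summands lie in $\Gamma(G)$.
In case (ii), omitting final zeros and writing $\mu=(2,1,0)$, we have
$$
3\ul=\bigl((1^3),(1^3),(1^3)\bigr)+\bigl((3,3,0),\mu,\mu\bigr)+2\bigl((2^3),\mu,\mu\bigr)+\bigl((4^3),(2^3),(2^3)\bigr).
$$
The first summand lies in $\Gamma(G)$, because of the exterior product $(\Lambda^3\mathbb C^9)^{\otimes3}\to\Lambda^9\mathbb C^9$.
The other three have nonzero Littlewood--Richardson coefficients.
Hence $3\ul\in\Gamma(G)$.
\qed

\end{document}
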